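\documentclass{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\word}[1]{\textbf{#1}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\SP}{SP}

\title{Real toric varieties modulo reflections}
\author{Claude}
\date{Autonomous unpublished manuscript}

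\begin{document}

\begin{abstract}
Let a finite reflection group $W$ act on a projective toric variety $X_P$ by lattice automorphisms. We show that the orbit space $X_P^\R/W$ of the real points retracts onto an explicit subcomplex. Crowley, Gong, and Simpson conjectured that this space is a wedge of spheres. We disprove the conjecture for every irreducible Weyl group of rank at least 3, and show that the suspension of every finite complex occurs. We also prove that the quotient of the real permutohedral variety by a Young subgroup with $c$ blocks agrees, in a range growing with the blocks, with the loop space of $(S^1)^c/\pm1$.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{}
Let $W$ be a finite group generated by reflections of a lattice $M$, let $D$ be a closed chamber of $W$ in $V=M\otimes\R$, and let $P\subset V$ be a full-dimensional rational polytope preserved by $W$. Crowley, Gong, and Simpson proved that $X_P/W$ is the toric variety $X_{P\cap D}$ \cite[Corollary 1.3]{CGS}, extending a theorem of Lorenz \cite{L05} and answering a question from \cite{HMSS}.

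The orbit space $X_P^\R/W$ of the real points is harder to understand, because it is only a part of the real locus of $X_P/W$. For irreducible $W$, its homotopy type is found in \cite[Theorems 1.4, 1.5]{CGS} in two cases. It is a wedge of circles when $P$ is a polygon, and a point when $P$ is a permutohedron and $M$ is the root lattice. This led to the following prediction.

\begin{conjecture}[{\cite[Conjecture 1.7]{CGS}}]\label{conj}
Let $W$ be an irreducible Weyl group and $M$ its root lattice. Then $X_P^\R/W$ has the homotopy type of a wedge of spheres, and its Euler characteristic is $2-\ell$, where $\ell$ counts the vertices of $P$ in $D$.
\end{conjecture}

The same paper asks for a conceptual approach to these spaces, and for a description of the quotients of real permutohedral varieties by parabolic subgroups. We settle the conjecture, supply such an approach, and describe the parabolic quotients of type A in a stable range.

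Our first result is that, up to one suspension, the spaces in Conjecture \ref{conj} are arbitrary.

\begin{theorem}\label{universal}
Let $K$ be a nonempty finite simplicial complex. There are an integer $N$ and an $S_N$-invariant lattice polytope $P$, for the root lattice of type $A_{N-1}$, such that $X_P^\R/S_N$ is homotopy equivalent to the suspension $\Sigma K$.
\end{theorem}

Taking $K$ to be a Moore space, we see that the conjecture cannot be repaired by suspending or by localizing at a prime. Nor can it be repaired by assuming that $X_P$ is smooth.

\begin{theorem}\label{smooth}
Let $W$ be an irreducible Weyl group of rank $r\geq2$ and $M$ its root lattice. There is a $W$-invariant polytope $P$ with $X_P$ smooth, $\ell=r$, and $X_P^\R/W\simeq\R\P^{r-1}$.
\end{theorem}

For $r\geq3$, the space $\R\P^{r-1}$ has fundamental group $\Z/2$ and Euler characteristic $0$ or $1$, so both assertions of Conjecture \ref{conj} fail. The conjecture therefore holds for $W$ exactly when $W$ has rank at most 2.

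Choi--Park \cite{CP17} and Cai--Choi \cite{CC} showed that torsion of every order appears in the cohomology of real toric manifolds. Theorem \ref{universal} is a statement of the same kind for quotients, but it prescribes the entire homotopy type.

\subsection{}
We next turn to parabolic quotients. Let $X_n$ be the permutohedral variety of type $A_{n-1}$, taken with respect to the root lattice. The parabolic subgroups of $S_n$ are the Young subgroups $S_\mu=S_{\mu_1}\times\cdots\times S_{\mu_c}$. Let $T^c=(S^1)^c$, and let $T^c/\pm1$ be its quotient by inversion. Recall that a map is \word{$m$-connected} if it induces isomorphisms on $\pi_k$ for $k<m$ and a surjection on $\pi_m$.

\begin{theorem}\label{young}
Let $\mu=(\mu_1,\ldots,\mu_c)$ be a composition of $n$, and let $m=\min_i\mu_i$. There is an $m$-connected map
\[
X_n^\R/S_\mu\longrightarrow\Omega\,(T^c/\pm1).
\]
\end{theorem}

For $c=1$, the space $T^c/\pm1$ is an interval, which matches the contractibility theorem of \cite{CGS}. For $c=2$ it is a 2-sphere, and we obtain:

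\begin{corollary}
$\pi_k\bigl(X_{a+b}^\R/(S_a\times S_b)\bigr)\cong\pi_{k+1}(S^2)$ for $1\leq k<\min(a,b)$.
\end{corollary}

The rational homology of $X_n^\R/S_\mu$ can be read from Henderson's formula for the $S_n$-module $H^*(X_n^\R;\mathbb Q)$ \cite{He12}; see \cite{CCK19,CYY24} for other types. Such formulas do not see torsion or homotopy groups. We note that Theorem \ref{young} concerns type A only, and makes no claim above dimension $m$.

\subsection{}
All of these results rest on one principle. The space $X_P^\R$ is a regular cell complex whose cells are copies of the faces of $P$. Call a cell \word{mirrored} if some reflection in $W$ maps it to itself without fixing it pointwise.

\begin{theorem}\label{mirror}
Let $W$, $M$, and $P$ be arbitrary. If $Z\subset X_P^\R$ is a $W$-invariant subcomplex containing every cell that is not mirrored, then $Z/W$ is a deformation retract of $X_P^\R/W$.
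\end{theorem}

Lemma \ref{criterion} identifies the mirrored cells. In particular, it shows that a face can only contribute when the walls that bisect it are mutually orthogonal. A first consequence is:

\begin{corollary}\label{weight}
If $W$ is a Weyl group, $M$ is its root lattice, and $P$ is the convex hull of any one $W$-orbit, then $X_P^\R/W$ is contractible.
\end{corollary}

The case of a regular orbit is \cite[Theorem 1.5]{CGS}, which is proved there type by type, with a computer calculation for the exceptional groups. Our proof takes a few lines and does not use the classification.

The idea of collapsing a top-dimensional cell that is preserved by a reflection appears in \cite[Lemma 4.4]{CGS}, and Theorem \ref{mirror} applies it in all dimensions. Our proof of Theorem \ref{young} uses the scanning method of Segal \cite{Se73} and McDuff \cite{McD75}. The use of permutohedra to model loop spaces goes back to Milgram \cite{Mi66}.

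\subsection*{Organization}
Section \ref{sec:mirror} contains the proofs of Theorem \ref{mirror}, Corollary \ref{weight}, and Theorem \ref{smooth}. We prove Theorem \ref{universal} in Section \ref{sec:universal} and Theorem \ref{young} in Section \ref{sec:young}. The last two sections are independent of each other.

\section{Mirrored cells}\label{sec:mirror}

We give $V$ a $W$-invariant inner product and use the following notation.
\begin{itemize}
\item A \word{root} is a primitive vector $\alpha\in M$ whose reflection $s_\alpha$ lies in $W$. We write $s_\alpha(v)=v-\alpha^\vee(v)\alpha$. Since $\alpha$ is primitive, $\alpha^\vee$ takes integer values on $M$.
\item $\alpha_1,\ldots,\alpha_r$ are the simple roots of $D$, and $s_j=s_{\alpha_j}$. For $J\subset[r]=\{1,\ldots,r\}$, the group $W_J$ is generated by the $s_j$ with $j\in J$, and $\R J$ and $\Z J$ are the spans of the $\alpha_j$ with $j\in J$.
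\item For a face $F$ of $P$, the space $V_F$ is spanned by the differences of points of $F$. We put $M_F=M\cap V_F$, $\cS_F=\Hom(M_F,\{\pm1\})$, and $\cS=\cS_P$.
\item $P^\xi$ is the face of $P$ on which a linear functional $\xi$ is largest.
\end{itemize}
When $M$ is the root lattice of a Weyl group, these roots are the usual ones.

\subsection{}
We use the standard model of the real points, in the form recalled in \cite[\S4.1]{CGS}. There is a $W$-equivariant homeomorphism
\begin{equation}\label{model}
X_P^\R\cong(\cS\times P)/\!\sim,
\end{equation}
where $W$ acts diagonally. Here $(\epsilon,p)\sim(\epsilon',p)$ if $\epsilon$ and $\epsilon'$ agree on $M_F$, for $F$ the smallest face containing $p$. Thus $X_P^\R$ has one cell $(F,\epsilon)$ for each face $F$ and each $\epsilon\in\cS_F$. The closure of this cell is a copy of $F$, and the cells over the faces of $F$ form a copy of $X_F^\R$.

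Say that a root $\alpha$ \word{bisects} $F$ if $\alpha\in V_F$ and $s_\alpha F=F$. The cell $(F,\epsilon)$ is mirrored exactly when $s_\alpha\epsilon=\epsilon$ for a root $\alpha$ that bisects $F$.

\begin{lemma}\label{criterion}
The cell $(F,\epsilon)$ is mirrored if and only if some root $\alpha$ bisecting $F$ satisfies $\epsilon(\alpha)=1$ or $\alpha^\vee(M_F)\subset2\Z$. If $F$ is bisected by two roots that are neither proportional nor orthogonal, then every cell over $F$ is mirrored.
\end{lemma}
\begin{proof}
The first claim follows from the formula
\begin{equation}\label{signaction}
\epsilon(s_\alpha x)=\epsilon(x)\,\epsilon(\alpha)^{\alpha^\vee(x)},\qquad x\in M_F.
\end{equation}
For the second, call the two roots $\alpha$ and $\beta$, and choose their signs so that the angle between them is obtuse. The negative integers $\alpha^\vee(\beta)$ and $\beta^\vee(\alpha)$ have product less than 4, so one of them is $-1$. Hence $\alpha+\beta$ equals $s_\alpha\beta$ or $s_\beta\alpha$, and is a root bisecting $F$. No $\epsilon$ takes the value $-1$ on all of $\alpha$, $\beta$, and $\alpha+\beta$.
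\end{proof}

\subsection{}
The next fact is well known. We include the short argument.

\begin{lemma}\label{sphere}
Let $H$ be a finite group of isometries of a Euclidean space with unit sphere $\mathbb S$. If $H$ contains a reflection, then $\mathbb S/H$ is contractible.
\end{lemma}
\begin{proof}
Let $C$ be a closed chamber of the normal subgroup generated by the reflections in $H$, and let $H_C\subset H$ be its stabilizer. Then $\mathbb S/H=(\mathbb S\cap C)/H_C$. By averaging, we find a unit vector $\rho$ in the interior of $C$ that is fixed by $H_C$. Since $C$ has at least one wall, $-\rho\notin C$. Moving along shortest arcs towards $\rho$ therefore contracts $\mathbb S\cap C$ equivariantly.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mirror}]
Add the missing cells to $Z$ one orbit at a time, in order of increasing dimension. Let $H$ be the stabilizer of a missing cell $(F,\epsilon)$. On orbit spaces, adding its orbit attaches $F/H$ along $\partial F/H$. The group $H$ acts linearly on $F$ about the barycenter, so $F/H$ is the cone on $\partial F/H$. Since the cell is mirrored, $\partial F/H$ is contractible by Lemma \ref{sphere}. It is then a deformation retract of its cone.
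\end{proof}

\subsection{}
To apply the theorem, we need to know the faces of $P$. Call $\xi\in V^*$ \word{dominant} if $\xi(\alpha_j)\geq0$ for all $j$. Every face of $P$ is $W$-conjugate to $P^\xi$ for a dominant $\xi$.

\begin{lemma}\label{faces}
Let $F\subset D$ be a polytope and $P=\conv(WF)$. If $\xi$ is dominant and $J=\{j:\xi(\alpha_j)=0\}$, then $P^\xi=\conv(W_JF^\xi)$.
\end{lemma}
\begin{proof}
Let $x$ maximize $\xi$ on its $W$-orbit. After applying an element of $W_J$, which does not change $\xi(x)$, we may assume $\alpha_j^\vee(x)\geq0$ for $j\in J$. The same inequality holds for $j\notin J$, since otherwise $\xi(s_jx)>\xi(x)$. Thus the maximizers on an orbit are the $W_J$-conjugates of its point in $D$, and the claim follows.
\end{proof}

\begin{proof}[Proof of Corollary \ref{weight}]
Write $P=\conv(W\lambda)$ with $\lambda\in D$. By Lemma \ref{faces}, each face is conjugate to some $F=\conv(W_J\lambda)$. Discard the components of the Dynkin diagram of $J$ that are orthogonal to $\lambda$. Then $V_F=\R J$, because each remaining component spans an irreducible representation of $W_J$. So $M_F=\Z J$, and $\alpha_j$ bisects $F$ for $j\in J$.

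Suppose that $\dim F>0$. Either two of these simple roots are not orthogonal, or each of their coroots is even on $\Z J$. In both cases, all cells over $F$ are mirrored by Lemma \ref{criterion}. We may therefore take $Z$ to be the set of vertices, which is a single orbit.
\end{proof}

\begin{proof}[Proof of Theorem \ref{smooth}]
Choose $\lambda\in M$ with $\alpha_j^\vee(\lambda)\geq3$ for all $j$, and let $P'=\conv(W\lambda)$. The edges of $P'$ at $\lambda$ have directions $-\alpha_1,\ldots,-\alpha_r$ and lattice length at least 3. Let $F=\conv(\lambda-\alpha_1,\ldots,\lambda-\alpha_r)$, a unimodular simplex in the interior of $D$, and let $P=\conv(WF)$. Then $P$ is obtained by cutting off each vertex of $P'$, so $X_P$ is the blow-up of the smooth variety $X_{P'}$ at its torus-fixed points. Moreover, $\ell=r$.

A face of $P$ either lies in one of the disjoint simplices $wF$, or is the truncation of a positive-dimensional face of $P'$. Truncation changes neither the lattice of a face nor the roots that bisect it. By the previous proof, all cells over faces of the second kind are mirrored. Theorem \ref{mirror} applies with $Z=\bigsqcup_{w\in W}X_{wF}^\R$, and $Z/W=X_F^\R=\R\P^{r-1}$.
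\end{proof}

\section{Realizing suspensions}\label{sec:universal}

We prove Theorem \ref{universal}. We first write $\Sigma K$ as the quotient of a real toric variety by a group of signs. We then place its polytope inside a Weyl chamber, in such a way that the reflections which survive Theorem \ref{mirror} act as exactly those signs.

\subsection{}
The following construction is similar in spirit to the one in \cite{CP17}. The sign group acts on a real toric variety through the first factor of \eqref{model}.

\begin{lemma}\label{double}
There are a lattice $M_0$ with basis $b_0,\ldots,b_{d-1}$, where $d\geq2$, and a full-dimensional lattice polytope $F_0\subset V_0=M_0\otimes\R$, such that
\[
X_{F_0}^\R/\cS'\simeq\Sigma K,\qquad\text{where }\cS'=\{\epsilon\in\Hom(M_0,\{\pm1\}):\epsilon(b_0)=1\}.
\]
\end{lemma}
\begin{proof}
After subdividing barycentrically and, if necessary, attaching a pendant edge, we may assume that $K$ is a flag complex on the vertex set $[d]$ with $d$ even. Let $M_0=\Z^d$, and extend $b_0=(1,\ldots,1)$ to a basis. Start with the fan of $\P^d$, whose rays are generated by $e_1,\ldots,e_d$ and $-\sum e_i$. For each non-edge $\{i,j\}$ of $K$ in turn, perform the stellar subdivision at $e_i+e_j$. The result is smooth and projective, so it is the normal fan of a lattice polytope $F_0$. The only ray generators on which $b_0$ is odd are $e_1,\ldots,e_d$, and a subset of these spans a cone exactly when it is a face of $K$.

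By \eqref{model}, $X_{F_0}^\R/\cS'$ consists of two copies of $F_0$. They are glued along a face $G$ when some sign that is trivial on $M_G$ takes the value $-1$ on $b_0$. By smoothness, the signs trivial on $M_G$ are generated by the parities of the normals to the facets containing $G$. The two copies are therefore glued along the union of the facets with normals $e_1,\ldots,e_d$. This union is homotopy equivalent to its nerve $K$, and $F_0$ is contractible.
\end{proof}

\subsection{}
Let $N=12d+2$, $W=S_N$, and $M=\{x\in\Z^N:\sum x_i=0\}$. The simple roots are $\alpha_j=e_j-e_{j+1}$ for $j\in[N-1]$, and we write $\varpi_j(x)=x_1+\cdots+x_j$ for the dual basis. Identify $M/2M$ with the group of even subsets of $[N]$, by recording the odd coordinates. Then $\alpha_j^\vee$ is odd on a subset exactly when the subset contains one of $j,j+1$ and not the other.

Call $J\subset[N-1]$ \word{sparse} if it contains no two consecutive integers. Two sparse sets will matter:
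\[
J_0=\{1,3,5,\ldots,N-1\}\qquad\text{and}\qquad O=\{2,5,8,\ldots,12d-13\}.
\]
For $1\leq a\leq d$, let
\[
v_a=e_{12a-9}-e_{12a-8}+e_{12a-7}-e_{12a-3}+e_{12a-2}-e_{12a-1},
\]
and let $I_a\subset[N]$ be its class in $M/2M$. Put $u_0=\sum_{j\in J_0}\alpha_j+2v_d$, whose class is $I_0=[N]$, and put $u_a=v_a$ for $1\leq a<d$. Finally, set
\[
\eta=\sum_{j\notin O\cup\{N-2\}}\varpi_j,\qquad\xi_0=\varpi_{N-2}+4\eta,
\]
and define $\iota:M_0\to M$ by
\[
\iota(b_a)=u_a-4\eta(u_a)\,\alpha_{N-2},\qquad0\leq a<d.
\]

\begin{lemma}\label{parity}
The map $\iota$ has the following properties.
\begin{enumerate}
\item The functional $\xi_0$ is dominant, vanishes on $\iota(M_0)$, and vanishes on $\alpha_j$ exactly for $j\in O$.
\item The signs $x\mapsto(-1)^{\alpha_j^\vee(\iota x)}$, for $j\in O$, generate $\cS'$. For $j\notin O$, the coroot $\alpha_j^\vee$ is even on $\iota(M_0)$.
\item If $J\neq J_0$ is sparse, then $\iota(b_0),\ldots,\iota(b_{d-1})$ and the $\alpha_j$ with $j\in J$ are linearly independent in $M/2M$.
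\item If $J\not\subset O$ is sparse, then there is $j\in J$ such that $\alpha_j^\vee$ is even on $M\cap(\iota V_0+\R J)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Since $\varpi_{N-2}(u_a)=0$ and $\eta(\alpha_{N-2})=0$, we have $\xi_0(\iota b_a)=0$. The rest of (1) is clear.

The class of $\iota(b_a)$ is $I_a$. Every coroot is even on $I_0$. For $a\geq1$, the coroot $\alpha_j^\vee$ is odd on $I_a$ exactly for $j\in\{12a-10,12a-7,12a-4,12a-1\}$. For $1\leq a<d$, these four-element sets partition $O$. This gives (2).

If $J$ is sparse, then a sum of classes $\alpha_j$ with $j\in J$ is a subset in which every maximal run of consecutive integers has even length. On the other hand, a sum of distinct sets among $I_0,\ldots,I_d$ that involves some $I_a$ with $a\geq1$ has a maximal run of length 3. This run starts at $12a-6$ if the sum involves $I_0$, and at $12a-9$ otherwise. Also, $I_0=\sum_{j\in J_0}\alpha_j$ lies in the span of $J$ only if $J=J_0$. This proves (3). It also shows that $I_1,\ldots,I_d$ and the $\alpha_j$ with $j\in J_0$ are independent.

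Vectors of $M$ that are independent modulo 2 generate a subgroup of odd index in the lattice points of their span. So for (4), it suffices to check parity on such a spanning set. If $J\neq J_0$, use the vectors in (3) and any $j\in J\setminus O$. If $J=J_0$, replace $\iota(b_0)$ by
\[
\tfrac12\Bigl(\iota(b_0)-\sum_{j\in J_0}\alpha_j\Bigr)=v_d-2\eta(u_0)\,\alpha_{N-2},
\]
whose class is $I_d$, and take $j=1$.
\end{proof}

\subsection{}
\begin{proof}[Proof of Theorem \ref{universal}]
The map $\iota$ is injective by Lemma \ref{parity}(3). Choose $\lambda\in M$ so that $F_1=\lambda+\iota(F_0)$ lies in the interior of $D$, and let $P=\conv(WF_1)$. By Lemmas \ref{faces} and \ref{parity}(1),
\[
E=\conv(W_OF_1)=P^{\xi_0}
\]
is a face of $P$. If $w\notin W_O$, then $wE$ and $E$ have their vertices in different open chambers, so they are disjoint.

We first discard the faces that do not lie in a conjugate of $E$. Let $\xi$ be dominant and $J=\{j:\xi(\alpha_j)=0\}$. By Lemma \ref{faces}, the face $P^\xi$ is parallel to a subspace of $\iota V_0+\R J$ and is bisected by $\alpha_j$ for all $j\in J$. If $J$ is not sparse, then all cells over $P^\xi$ are mirrored by Lemma \ref{criterion}. The same holds if $J$ is sparse and $J\not\subset O$, by Lemmas \ref{criterion} and \ref{parity}(4). If $J\subset O$, then $P^\xi\subset E$.

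Next we describe $E$. The roots $\alpha_j$ with $j\in O$ are pairwise orthogonal, and $\iota V_0\cap\R O=0$. Consider the injective map
\[
F_1\times[-1,1]^O\to V,\qquad(x,t)\mapsto z=x-\sum_{j\in O}\frac{1-t_j}{2}\,\alpha_j^\vee(x)\,\alpha_j.
\]
On $\lambda+\iota V_0+\R O$, the point $x$ is an affine function of $z$, and the image is cut out by $x\in F_1$ and $|\alpha_j^\vee(z)|\leq\alpha_j^\vee(x)$. So the image is $E$, the map identifies faces with faces, and $s_j$ acts by changing the sign of $t_j$.

Let $G$ be a face of $F_0$, and take a face of the cube whose free coordinates are $J\subset O$. By Lemma \ref{parity}(3), the lattice of the corresponding face of $E$ contains
\begin{equation}\label{facelattice}
w\bigl(\iota(M_G)\oplus\Z J\bigr)
\end{equation}
with odd index, for some $w\in W_O$. Signs on the two lattices correspond bijectively.

Let $\cS^-\subset\cS_E$ consist of the signs with $\epsilon(\alpha_j)=-1$ for all $j\in O$, and let $Z'\subset X_E^\R$ be the image of $\cS^-\times E$. This is a $W_O$-invariant subcomplex. A sign on \eqref{facelattice} either takes the value $1$ on some $\alpha_j$ with $j\in J$, in which case its cell is mirrored, or it extends to an element of $\cS^-$. So $WZ'$ contains every cell of $X_P^\R$ that is not mirrored, and Theorem \ref{mirror} gives
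\[
X_P^\R/W\simeq Z'/W_O.
\]

Finally, $\epsilon\mapsto\epsilon\circ\iota$ is a bijection $\cS^-\to\Hom(M_0,\{\pm1\})$. The ratio of two elements of $\cS^-$ is trivial on $\Z O$, hence is $W_O$-invariant. They therefore agree on \eqref{facelattice} exactly when they agree on $\iota(M_G)$. It follows that
\[
Z'\cong X_{F_0}^\R\times[-1,1]^O.
\]
By \eqref{signaction}, $s_j$ acts on the first factor as the sign $x\mapsto(-1)^{\alpha_j^\vee(\iota x)}$. Contracting the cube to its center and using Lemma \ref{parity}(2), we obtain $Z'/W_O\simeq X_{F_0}^\R/\cS'$. This is $\Sigma K$ by Lemma \ref{double}.
\end{proof}

\section{Quotients by Young subgroups}\label{sec:young}

We prove Theorem \ref{young} by viewing the quotients as spaces of particles on a line. Throughout, $c$ is fixed, and we use the following notation.
\begin{itemize}
\item For $\mu\in\Z_{\geq0}^c$ with sum $n$, we put $Y_\mu=X_n^\R/S_\mu$. This is a point if $n\leq1$.
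\item $P_n$ is the permutohedron of $X_n$. Its faces are indexed by the ordered partitions $(A_1,\ldots,A_k)$ of $[n]$, and each is a product $F_1\times\cdots\times F_k$ of smaller permutohedra.
\item Elements of $\cS$ are written as vectors in $\{\pm1\}^n$, up to overall sign. Two of them agree on the lattice of a face when they differ by reversing some of the blocks $A_j$.
\end{itemize}
Products and colimits of spaces are given the compactly generated topology.

\subsection{}\label{particles}
A \word{particle} has a position in $\R$, a color in $[c]$, and a sign. In a finite multiset of particles, link two particles if their distance is less than 1, and call the resulting connected components \word{clusters}. A \word{configuration} is a finite multiset of particles, taken up to reversing all the signs in any cluster.Deleting particles, or moving them without decreasing their distances, can only split clusters. Such operations are therefore well defined on configurations.

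Let $\cC_\mu$ be the space of pairs $(a,z)$, where $a\leq0$ and $z$ is a configuration in $[a,0]$ with $\mu_i$ particles of color $i$. It carries the quotient topology from the space of ordered tuples of particles. Adding a particle of color $i$ as a separate cluster at the left or right end, after making room, gives two \word{stabilization maps} $\cC_\mu\to\cC_{\mu+e_i}$.

\begin{lemma}\label{particlemodel}
There are homotopy equivalences $\cC_\mu\simeq Y_\mu$. Under them, the stabilization maps are induced by the inclusions of $P_n$ as the facets $(\{n+1\},[n])$ and $([n],\{n+1\})$ of $P_{n+1}$, where $n+1$ has color $i$.
\end{lemma}
\begin{proof}
Forget $a$, move the last particle to $0$, and shrink each gap longer than 1 to length 1. This does not change the clusters, and shows that $\cC_\mu$ is homotopy equivalent to the space of configurations, up to translation, whose gaps are at most 1.

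The intersection of $P_n$ with a chamber is combinatorially a cube $[0,1]^{n-1}$, in which the facets through $0$ lie on the walls \cite[\S5.2]{CGS}. Regard the coordinates on this cube as gaps, and extend $S_n$-equivariantly. This identifies $P_n$ with the set of points of $\R^n/\R(1,\ldots,1)$ whose gaps are at most 1. The relative interior of the face $(A_1,\ldots,A_k)$ becomes the set of points whose clusters are $A_1,\ldots,A_k$, in that order. The first claim now follows from \eqref{model}. For the second, note that two equivariant maps from $P_n$ to a facet of $P_{n+1}$ that respect faces are joined by a straight-line homotopy through such maps.
\end{proof}

\subsection{}
The main step is a stability theorem.

\begin{proposition}\label{stability}
Both stabilization maps $Y_\mu\to Y_{\mu+e_i}$ are $\mu_i$-connected.
\end{proposition}
\begin{proof}
By symmetry, we treat one end. Let $t=\mu_i+1$, let $\mu'$ be obtained from $\mu$ by setting the $i$th entry to $0$, and let $n'$ be its sum. If $n'=0$, then both spaces are contractible by Corollary \ref{weight}. Assume $n'>0$, and put $\Gamma=S_{\mu'}\times S_t$.

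\smallskip
\emph{Step 1: contracting the components of color $i$.}
By \cite{LM00,BB11}, $X_n$ is the moduli space of chains of projective lines that join two poles $0$ and $\infty$ and carry $n$ marked points. The marked points avoid the nodes and poles, may coincide, and meet every component. The forgetful map $X_{n'+1}\to X_{n'}$ is the universal chain. Stabilization attaches a new component, with one marked point, at the pole $0$.

Let $R_t$ be the real locus of the $t$-fold fiber power of $X_{n'+1}\to X_{n'}$. A point of $R_t$ is a real chain with $n'$ marked points and $t$ \word{extra} real points, which may lie anywhere. Contracting the components that carry only points of color $i$ gives a $\Gamma$-equivariant surjection $X_{n'+t}^\R\to R_t$. The fiber over a point is a product of spaces $X_k^\R$, one for each node or pole, where $k$ is the number of extra points there. The stabilizer of the point acts on this fiber through the full product of the groups $S_k$. By Corollary \ref{weight}, the fibers of $Y_{\mu+e_i}\to R_t/\Gamma$ are contractible.

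These spaces and fibers are compact and semialgebraic, hence triangulable. A surjection of compact connected polyhedra whose fibers are contractible polyhedra is a weak homotopy equivalence \cite{Sm57}. Apply this for $t$ and for $t-1$. It then suffices to show that the pair $(R_t/\Gamma,R'/\Gamma)$ is $(t-1)$-connected, where $R'\subset R_t$ is the locus on which some extra point lies at the pole $0$.

\smallskip
\emph{Step 2: cells.}
Define the \word{height} of a point $z$ on a chain with marked points $z_1,\ldots,z_{n'}$ to be
\[
h(z)=\sum_{j=1}^{n'}\frac{|z/z_j|}{1+|z/z_j|}.
\]
Here $z/z_j$ is the value of the forgetful map to $X_2=\P^1$. The function $h$ is continuous on the universal chain and is $S_{n'}$-invariant. It increases strictly from $0$ to $n'$ along the nonnegative part of each chain. Over the closed face $F=(A_1,\ldots,A_k)$, the height $p_j=|A_1|+\cdots+|A_j|$ is always attained at a node or a pole.

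Fix a cell $(F,\epsilon)$ of $X_{n'}^\R$ and a sign vector representing $\epsilon$. Over the open cell, the real chain consists of $k$ circles. Removing the pole $0$ leaves $k$ disjoint open arcs, the $j$th of which consists of the points with $p_{j-1}<h\leq p_j$. For a function $f:[t]\to[k]$, define
\[
F\times[-1,1]^t\to R_t
\]
by placing the $a$th extra point at height $p_{f(a)}-|u_a|\,|A_{f(a)}|$, with the sign of $u_a$, where $u_a$ is the $a$th coordinate on the cube. This map is continuous. It sends the interior homeomorphically onto the locus over the open cell on which the $a$th extra point lies in the arc $f(a)$ for every $a$.

These loci partition $R_t\setminus R'$. Order them by $\dim F$, and then by $\sum_af(a)$. The boundary of $F\times[-1,1]^t$ maps into the union of $R'$ and earlier loci.

\smallskip
\emph{Step 3: attaching the cells.}
Write $F\times[-1,1]^t=\prod_jD_j$, where $D_j=F_j\times[-1,1]^{f^{-1}(j)}$. An element of $\Gamma$ stabilizes the corresponding locus when it preserves each $A_j$ and each $f^{-1}(j)$, and preserves or reverses the sign vector on each $A_j$. So the stabilizer is a product $\prod_jH_j$, with $H_j$ acting linearly on $D_j$. On orbit spaces, adding the orbit of this locus attaches a cone on the join
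\[
L=(\partial D_1/H_1)*\cdots*(\partial D_k/H_k).
\]
If $f$ is not injective, then a transposition of two extra points acts as a reflection, and $L$ is contractible by Lemma \ref{sphere}. If $f$ is injective, then at least $t$ factors of the join are nonempty, so $L$ is $(t-2)$-connected. In both cases, attaching a cone on $L$ is a $(t-1)$-connected inclusion.
\end{proof}

\subsection{}
We now identify the limit. Let $\cE$ be the space of pairs $(a,z)$, where $a\leq0$ and $z$ is a configuration in $[a,1]$, and where particles at $1$ are deleted. Let $\cB$ be the space of configurations in $[0,1]$, where particles at $0$ and at $1$ are deleted. Forgetting $a$ and the particles at nonpositive positions gives a map
\[
q:\cE\to\cB,
\]
whose fiber over the empty configuration is $\cC=\bigsqcup_\mu\cC_\mu$. Translating the particles to the right by $s(1-a)$, for $0\leq s\leq1$, shows that $\cE$ is contractible.

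\begin{lemma}\label{base}
The universal cover of $\cB$ is homotopy equivalent to $T^c/\pm1$.
\end{lemma}
\begin{proof}
The particles in $(0,1)$ form a single cluster. Separating them by sign and color gives $\cB=\Sym^2(\SP^\infty(S^1)^c)$, where $\SP^\infty$ is the infinite symmetric product. Since $\SP^\infty(S^1)\simeq S^1$ \cite{DT58} and $\Sym^2$ preserves homotopy equivalences, $\cB\simeq\Sym^2(T^c)$.

Write $T^c=\R^c/\Z^c$. The map $(u,x)\mapsto\{u/2+x,u/2-x\}$ identifies $\R^c\times(T^c/\pm1)$ with the pullback of the covering $\R^c\to T^c$ along the sum map $\Sym^2(T^c)\to T^c$. Finally, $T^c/\pm1$ is the quotient of $\R^c$ by a discrete group generated by elements with fixed points, so it is simply connected \cite{Ar68}.
\end{proof}

Define $\tau:\cE\to\cE$ by adding a particle of color $i$ at $a-i$ for each $i\in[c]$, and replacing $a$ by $a-c$. Then $q\tau=q$. Let $\cE_\infty$ and $\cC_\infty$ be the mapping telescopes of $\tau$ on $\cE$ and $\cC$.

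\begin{proposition}\label{quasi}
The induced map $q_\infty:\cE_\infty\to\cB$ is a quasifibration.
\end{proposition}
\begin{proof}
We use the criteria of Dold and Thom \cite{DT58}, as stated in \cite[Lemma 4K.3]{Ha02}. Let $\cB_k\subset\cB$ consist of the configurations with at most $k$ particles, and let $U_k=\cB_k\setminus\cB_{k-1}$. It suffices to establish the following.
\begin{enumerate}
\item Over $U_k$, the map $q_\infty$ is fiber homotopy equivalent to a product.
\item An open neighborhood of $\cB_{k-1}$ in $\cB_k$ deforms into $\cB_{k-1}$. The deformation lifts to $\cE_\infty$, and its final map is a weak equivalence on fibers.
\end{enumerate}

For (1), let $\psi_s$ subtract $s\in[0,1]$ from $a$ and from every nonpositive position. No particle enters or leaves $(0,1)$ over $U_k$, so $\psi_s$ is a continuous fiberwise deformation of $q^{-1}(U_k)$. It ends in, and preserves, the subspace on which $a\leq-1$ and no particle lies in $(-1,0]$. There, the particles in $(0,1)$ are not linked to the others, so this subspace is $\cC\times U_k$. The deformation commutes with $\tau$, and therefore passes to the telescope.

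For (2), move $a$ and all particles by
\[
\phi_s(x)=\begin{cases}x-s/2,&x\leq0,\\ x+s(x-\tfrac12),&x\geq0,\end{cases}
\]
deleting any particle that reaches $1$. The map $\phi_s$ does not decrease distances. The resulting deformation of $\cE$ commutes with $\tau$ and covers a deformation of $\cB$ that preserves each $\cB_k$. The configurations with fewer than $k$ particles in $[\frac14,\frac34]$ form an open neighborhood of $\cB_{k-1}$ in $\cB_k$. This neighborhood is preserved by $\phi_s$ and is carried into $\cB_{k-1}$ by $\phi_1$.

Let $b\in\cB$, and identify the fibers of $q$ over $b$ and $\phi_1(b)$ with $\cC$ by (1). Then $\phi_1$ shifts a configuration to the left and appends a fixed configuration on the right, not linked to it. The appended particles are those of $b$ that lay in $(0,\frac14]$. Pulling them apart shows that, on $\cC_\mu$, this map is homotopic to a composite of stabilizations at the right end. By Lemma \ref{particlemodel} and Proposition \ref{stability}, it is $(\min_i\mu_i)$-connected onto its target component. Since $\tau$ increases every $\mu_i$, the induced self-map of $\cC_\infty$ is a bijection on $\pi_0=\Z^c$ and a weak equivalence on each component.
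\end{proof}

\begin{proof}[Proof of Theorem \ref{young}]
The space $\cE_\infty$ is contractible, so Proposition \ref{quasi} gives a weak equivalence $\cC_\infty\simeq\Omega\cB$. By Lemma \ref{base}, each component of $\Omega\cB$ is weakly equivalent to $\Omega(T^c/\pm1)$. The map $\tau$ is a composite of stabilizations at the left end. Hence, by Proposition \ref{stability}, the inclusion of $\cC_\mu\simeq Y_\mu$ into its component of $\cC_\infty$ is $m$-connected.
\end{proof}

\begin{example}
Let $c=3$. The space $T^3/\pm1$ is a simply connected, non-orientable pseudomanifold of dimension 3, and its reduced rational homology is $\mathbb Q^3$ in degree 2. Thus $\pi_2(T^3/\pm1)\cong\Z^3\oplus\Z/2$, and $T^3/\pm1$ is rationally a wedge of three 2-spheres. If all three parts of $\mu$ are at least 2, then
\[
\pi_1(X_n^\R/S_\mu)\cong\Z^3\oplus\Z/2,
\]
and the $k$th Betti number of $X_n^\R/S_\mu$ is $3^k$ for $k<\min_i\mu_i$.
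\end{example}

\end{document}
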